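\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\vol}{vol}
\newcommand{\alg}{\mathfrak{g}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Fs}{\mathcal{F}_{\rm sing}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\large\bf Bubble divergences from jets of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
The flat spinfoam model assigns to a cell 2-complex and a compact Lie group $G$ an amplitude which generally diverges with the cutoff $\Lambda$. Bonzom and Smerlak identified its divergence degree with a twisted Betti number, assuming that singular flat connections can be neglected. We remove this assumption. For every complex the amplitude grows like $\Lambda^{\Omega}(\ln\Lambda)^{\nu}$, and $\Omega$ is given by the dimensions of the spaces of flat connections with values in the jet groups of $G$. We obtain a necessary and sufficient condition for the earlier result to hold, and a closed cohomological formula for K\"ahler, flat and Sasakian manifolds. We then classify the possible behaviours: $\Omega$ is never negative, and for simple $G$ every pair $(\Omega,\nu)\in\mathbb{Q}_{\geq0}\times\mathbb{Z}_{\geq0}$ occurs.
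\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spinfoam models describe the path integral of a gauge theory through amplitudes attached to cell 2-complexes, or \emph{foams}. The simplest is the flat model, in which one integrates over discrete connections with a delta function imposing flatness on each face. It contains the weak-coupling limit of 2d Yang-Mills theory \cite{witten} and the Ponzano-Regge and Ooguri models \cite{PR,ooguri}, and it provides the Feynman amplitudes of group field theory \cite{boulatov}. These amplitudes are usually infinite, and any attempt to renormalize them begins with the rate at which they diverge.

The divergences were traced to closed surfaces in the foam, or `bubbles', in \cite{perez}, and to discrete Bianchi identities in \cite{FL}. Barrett and Naish-Guzman \cite{barrett} related the finite amplitudes to the Reidemeister torsion. The most general powercounting result is due to Bonzom and Smerlak \cite{BS}: the divergence degree is the second twisted Betti number $b^2_0$ of a generic flat connection, and the dominant part is an integral of the torsion. They assume that this integral converges and that singular flat connections do not contribute. This is known to be true for closed orientable surfaces and $G=\SU(2)$ \cite{BS,forman,sengupta}. It remains an assumption in the sequels \cite{BS-sorting,BS-cellular}, and we know of no later work which removes it.

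Here we treat all foams $\Gamma$, whatever their singularities. Let $\pi$ be the fundamental group of $\Gamma$, and let $G_m$ be the group of points of $G$ over $\R[t]/(t^m)$. We show that the regularized amplitude is asymptotic to a positive multiple of $\Lambda^\Omega(\ln\Lambda)^\nu$, with
\begin{equation}\label{main}
\Omega=\bigl(\chi(\Gamma)-1\bigr)\dim G+\max_{m\geq1}\frac{\dim\Hom(\pi,G_m)}{m}.
\end{equation}
The term $m=1$ is the degree found in \cite{BS}, and we determine exactly when that result holds. For K\"ahler, flat and Sasakian manifolds the maximum is reached at $m=2$ or $m=3$, and \eqref{main} becomes a formula in twisted Betti numbers. One consequence is that the Ponzano-Regge amplitude of a closed 3-manifold can have a fractional degree even though the torsion is integrable. Finally, we prove that $\Omega$ is at least $\dim G$ times the number of spherical bubbles, and that for simple $G$ the exponents which occur are precisely the pairs $(\Omega,\nu)\in\mathbb{Q}_{\geq0}\times\mathbb{Z}_{\geq0}$.

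Formula \eqref{main} rests on two known tools. One is the evaluation of Laplace integrals by resolution of singularities \cite{AGV,watanabe}. The other is Musta\c{t}\u{a}'s description of the log canonical threshold by jets \cite{mustata,ELM}, whose real version is studied by Jaudon \cite{jaudon}. Jets have been applied to complex representation varieties of surface groups in \cite{budur} and to word maps in \cite{GH}, and upper bounds on the concentration of word measures on compact groups are proved in \cite{AGL,AGKL}. The lower bound on $\Omega$ and the classification of the exponents do not follow from these results. The first needs a topological argument, because real equations can cut out a set of larger codimension than their number. The second needs words whose concentration can be computed exactly.

The plan is the following. Sec.~\ref{setting} fixes the setting. In sec.~\ref{degree} we prove \eqref{main} and the criterion for neglecting singularities. Sec.~\ref{conical} contains the closed formula and its applications, and sec.~\ref{range} the classification. We conclude in sec.~\ref{conclusion}. Two estimates on compact groups are proved in the Appendix.

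\section{Discrete connections and their jets}\label{setting}

In this section we recall the model and the twisted cohomology of \cite{BS}, and introduce jets of flat connections.

\subsection{The flat spinfoam model}

Let $G$ be a compact connected semisimple Lie group of dimension $D$, with Lie algebra $\alg$. We give it a bi-invariant metric of total volume one and write $|g|$ for the distance from $g$ to the unit $\unit$. A \emph{foam} $\Gamma$ is a finite connected cell 2-complex. Contracting a maximal tree does not change the amplitude, so we assume that $\Gamma$ has one vertex. It is then a presentation of $\pi=\pi_1(\Gamma)$ with $E$ generators (edges) and $F$ relators (faces), and $\chi(\Gamma)=1-E+F$.

A \emph{connection} is a point $A$ of $\cA=G^E$, a manifold of dimension $N=DE$. Its holonomy $H_f(A)$ around the face $f$ is the value of the corresponding relator. With $K_\tau$ the heat kernel of $G$, the regularized amplitude is
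\begin{equation}
\cZ_\tau(\Gamma,G)=\int_{\cA}dA\ \prod_fK_\tau\bigl(H_f(A)\bigr),\qquad K_\tau=\sum_\rho(\dim\rho)\,e^{-\tau C(\rho)}\chi_\rho,
\end{equation}
and the cutoff is $\Lambda=(4\pi\tau)^{-1/2}$. All asymptotics refer to $\tau\to0$. The letters $c$ and $C$ in estimates stand for positive constants.

\begin{definition}
The foam has \emph{divergence degree} $\Omega$, \emph{logarithmic order} $\nu$ and \emph{dominant part} $\cZ'\in(0,\infty)$ if $\cZ_\tau\sim\cZ'\Lambda^\Omega(\ln\Lambda)^\nu$.
\end{definition}

\subsection{Flat connections and twisted cohomology}

The group $G$ is the real locus of a connected affine algebraic group of matrices. The entries of the matrices $H_f-\unit$ generate an ideal $I$ of regular functions on $\cA$. It defines a scheme, possibly non-reduced, whose real points form the set $\cF=\Hom(\pi,G)$ of \emph{flat} connections. We assume $I\neq0$, since otherwise $\cZ_\tau=K_\tau(\unit)^F$ and our statements are trivial. Dimensions are always real dimensions of semialgebraic sets.

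At $\phi\in\cF$, the differential $\delta^1_\phi$ of $(H_f)_f$ is the coboundary operator of $\Gamma$ with coefficients in $\alg$, twisted by $\Ad\phi$. We set
\begin{equation}
z_\phi=\dim\ker\delta^1_\phi,\qquad b^2_\phi=\dim\operatorname{coker}\delta^1_\phi=z_\phi+D(F-E).
\end{equation}
Near $\phi$, the set $\cF$ lies in a submanifold of dimension $z_\phi$. If $\cF$ itself has dimension $z_\phi$ at $\phi$, the remaining equations vanish on this submanifold by analyticity, and the scheme is smooth at $\phi$.

\begin{definition}
A flat connection $\phi$ is \emph{non-singular} if $z_\phi$ equals both $\dim\cF$ and the local dimension of $\cF$ at $\phi$. These connections form a manifold $\cF_0$, on which $b^2_\phi$ has the constant value $b^2_0=\dim\cF+D(F-E)$. We write $\Fs=\cF\setminus\cF_0$.
\end{definition}

The set $\Fs$ is Zariski closed and includes the components of lower dimension. It can be all of $\cF$. The dominant part proposed in \cite{BS} is the \emph{torsion integral}
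\begin{equation}
\mathcal{T}=\int_{\cF_0}\frac{\vol_{\cF_0}}{\det{}'\delta^1_\phi},
\end{equation}
where $\det'$ is the product of the non-zero singular values.

\subsection{Jets of flat connections}

The group $G_m=G(\R[t]/(t^m))$ is a Lie group of dimension $mD$. Thus $G_1=G$, and $G_2=G\ltimes\alg$ is the tangent group.

\begin{definition}
The space of \emph{flat jets} of length $m$ is the real algebraic set $\cJ_m=\Hom(\pi,G_m)$. For $\cB\subset\cF$, we denote by $\cJ_m(\cB)$ the set of flat jets whose value at $t=0$ lies in $\cB$.
\end{definition}

A flat jet is a curve of connections, taken modulo $t^m$, along which $I$ vanishes to order at least $m$. Over a non-singular connection there is no obstruction to extending jets, so $\dim\cJ_m(\cF_0)=m\dim\cF$ when $\cF_0\neq\emptyset$.

\section{Divergence degree in the presence of singularities}\label{degree}

In this section we express the exponents of $\cZ_\tau$ through a resolution of singularities, and then eliminate the resolution in favour of the flat jets. The same argument tells us when $\Fs$ can be neglected.

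\subsection{Resolution of the Laplace integral}

Near the unit, $K_\tau(g)=\Lambda^De^{-\pi\Lambda^2|g|^2}\bigl(1+O(|g|)+O(\tau)\bigr)$, and outside any neighbourhood of the unit $K_\tau$ is exponentially small. For a continuous function $\psi$ on $\cA$, put
\begin{equation}
L_\Lambda(\psi)=\int_\cA\psi\,e^{-\pi\Lambda^2S}\,dA,\qquad S=\sum_f|H_f|^2.
\end{equation}
A ball of radius $1/\Lambda$ around the trivial connection shows that $L_\Lambda(1)\geq c\Lambda^{-N}$. Hence only arbitrarily small neighbourhoods of $\cF$ matter, and
\begin{equation}\label{laplace}
\cZ_\tau\sim\Lambda^{DF}L_\Lambda(1).
\end{equation}

Choose an ideal $I'\supset I$ with real zero set $\Fs$, and apply Hironaka's principalization theorem \cite[ch.~3]{kollar} to $II'$. It gives a smooth variety $Y$ over $\R$ and a proper birational map $\sigma:Y\to\cA$ which is an isomorphism away from the zeros of $I$. The pull-backs of $I$ and $I'$ and the Jacobian of $\sigma$ are monomials in smooth divisors $Y_i$ with normal crossings. We keep the $Y_i$ which have real points, and denote by $a_i\geq1$ and $k_i-1\geq0$ the orders of $I$ and of the Jacobian along $Y_i$. We say that $Y_i$ is \emph{singular} if $I'$ vanishes on it. In $Y(\R)$, the preimage of $\cF$ is the union of all the $Y_i(\R)$, and that of $\Fs$ is the union of the singular ones.

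Near $\cF$ the function $S$ is analytic, belongs to the square of the ideal generated by $I$, and is comparable to the sum of the squares of the generators of $I$. Around each point of $\sigma^{-1}(\cF)$ there are therefore coordinates $y$ in which
\begin{equation}\label{monomial}
S\circ\sigma=u\prod_iy_i^{2a_i},\qquad\sigma^*dA=v\prod_i|y_i|^{k_i-1}dy,
\end{equation}
with $u,v$ analytic and positive. (We put $a_i=0$ and $k_i=1$ for coordinates which define no divisor.) Let
\begin{equation}
\lambda=\min_i\,k_i/a_i.
\end{equation}
Call $Y_i$ \emph{dominant} if it attains this minimum, and let $\nu+1$ be the largest number of dominant divisors through a real point.

The Laplace integrals of the monomials \eqref{monomial} are classical \cite[ch.~7]{AGV}, \cite[ch.~4]{watanabe}. Take a small chart centred on exactly $j$ dominant divisors, with a cutoff function which is non-negative and positive at the centre. Its contribution is asymptotic to a positive multiple of $\Lambda^{-\lambda}(\ln\Lambda)^{j-1}$ if $j\geq1$, and is $o(\Lambda^{-\lambda})$ if $j=0$. A partition of unity gives
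\begin{equation}\label{asymptotics}
L_\Lambda(1)\sim\cZ'\Lambda^{-\lambda}(\ln\Lambda)^\nu,\qquad0<\cZ'<\infty.
\end{equation}

We shall need to locate the mass $\cZ'$ when $\nu=0$. In a chart whose dominant coordinate is $y_1$, substitute $y_1=x\,\Lambda^{-1/a_1}\prod_{j>1}|y_j|^{-a_j/a_1}$. The integrand of $\Lambda^\lambda L_\Lambda(\psi)$ becomes
\[
(\psi\circ\sigma)\,v\,e^{-\pi ux^{2a_1}}|x|^{k_1-1}\prod_{j>1}|y_j|^{k_j-\lambda a_j-1},
\]
where $k_j-\lambda a_j>0$. By dominated convergence, $\Lambda^\lambda L_\Lambda(\psi)\to\int\psi\,d\mu$. Here $\mu$ is the image under $\sigma$ of a finite measure on the dominant divisors, whose density is positive almost everywhere. Its total mass is $\cZ'$. Since two distinct divisors meet in a null set,
\begin{equation}\label{mass}
\mu(\Fs)=0\iff\text{no dominant divisor is singular.}
\end{equation}

\subsection{Divergence degree from flat jets}

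We now compute $\dim\cJ_m$ from the same resolution. This is the argument of Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM}, applied to real points as in \cite{jaudon}. We include it because we also need it for jets based in $\Fs$.

Call a vector $n=(n_i)$ of non-negative integers \emph{admissible} if the $Y_i$ with $n_i>0$ have a common real point. Consider the real formal arcs in $Y$ having contact of order exactly $n_i$ with each $Y_i$. They exist if and only if $n$ is admissible, and their truncations modulo a high power of $t$ then form a set of codimension $\sum n_i$. Along these arcs $I$ has order $\sum n_ia_i$ and the Jacobian has order $e=\sum n_i(k_i-1)$. By the change of variables lemma of Denef and Loeser \cite[Lemma 3.4]{DL}, this set of truncations is a union of fibres of the map induced by $\sigma$, and each of these fibres is an affine space of dimension $e$. Its image among the jets of $\cA$ therefore has codimension $\sum n_ik_i$.

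Every real arc of $\cA$ along which $I$ has finite order lifts uniquely to $Y$. For any $M>m$, the arcs along which the order of $I$ lies in $[m,M)$ are thus covered by finitely many of the above images. The jets along which it is at least $M$ have codimension tending to infinity with $M$, because this is already so over $\mathbb{C}$ \cite{mustata}. Truncation of jets of the smooth variety $\cA$ is an affine bundle, so codimensions do not depend on where we truncate. It follows that
\begin{equation}\label{contact}
\dim\cJ_m=mN-\min\Bigl\{\sum n_ik_i\ :\ n\text{ admissible},\ \sum n_ia_i\geq m\Bigr\}.
\end{equation}
The same formula holds for $\dim\cJ_m(\Fs)$, with the further condition that $n_i>0$ for some singular $Y_i$.

Since $k_i\geq\lambda a_i$, equation \eqref{contact} gives $\dim\cJ_m\leq m(N-\lambda)$. Equality holds for $m=a_i$ with $Y_i$ dominant, as one sees by taking for $n$ the $i$-th unit vector. Hence $N-\lambda=\max_m(\dim\cJ_m)/m$, while \eqref{laplace} and \eqref{asymptotics} give $\Omega=DF-\lambda$.

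The order $\nu$ is unchanged by Tietze moves. Adding a generator together with a relation which defines it leaves $\cZ_\tau$ invariant, since $K_\tau$ has integral one. Adding a relator which follows from the others replaces $S$ by a function between $S$ and $CS$, which does not change the exponents in \eqref{asymptotics}. We have obtained the following.

\begin{theorem}\label{thm-main}
Every foam has a divergence degree $\Omega\in\mathbb{Q}$, a logarithmic order $\nu\in\mathbb{Z}_{\geq0}$ and a dominant part. The degree is
$$
\Omega(\Gamma,G)=D\bigl(\chi(\Gamma)-1\bigr)+\max_{m\geq1}\frac{\dim\Hom(\pi,G_m)}{m},
$$
and the maximum is attained. Both $\Omega-D\chi(\Gamma)$ and $\nu$ depend only on $\pi$ and $G$.
\end{theorem}

In particular $\Omega\geq b^2_0$ whenever $\cF_0\neq\emptyset$.

\subsection{When singularities can be neglected}

Assume $\cF_0\neq\emptyset$, and let $\kappa=N-\dim\cF$, so that $b^2_0=DF-\kappa$. If the support of $\psi$ avoids $\Fs$, the Gaussian integration of \cite{BS} applies:
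\begin{equation}\label{gauss}
\Lambda^\kappa L_\Lambda(\psi)\longrightarrow\int_{\cF_0}\psi\,\frac{\vol_{\cF_0}}{\det{}'\delta^1_\phi}.
\end{equation}

Suppose first that $\dim\cJ_m(\Fs)<m\dim\cF$ for all $m$. Then $\dim\cJ_m=m\dim\cF$, and so $\lambda=\kappa$. No dominant divisor $Y_i$ is singular, for otherwise \eqref{contact} with $m=a_i$ would give $\dim\cJ_m(\Fs)\geq m\dim\cF$. If two dominant divisors had a common real point, they would have one lying on no other divisor, hence above $\cF_0$. A neighbourhood of that point would contribute at least $c\Lambda^{-\kappa}\ln\Lambda$, contradicting \eqref{gauss}. So $\nu=0$. By \eqref{mass} and \eqref{gauss}, $\cZ'=\mu(\cF_0)=\mathcal{T}$.

Conversely, suppose that $\mathcal{T}$ is finite and $\cZ_\tau\sim\mathcal{T}\Lambda^{b^2_0}$. Then $\lambda=\kappa$, $\nu=0$ and $\mu(\cF)=\mathcal{T}=\mu(\cF_0)$. By \eqref{mass}, every singular divisor has $k_i>\kappa a_i$. Each vector $n$ entering the formula for $\dim\cJ_m(\Fs)$ then satisfies $\sum n_ik_i>\kappa m$, so $\dim\cJ_m(\Fs)<m\dim\cF$. This proves

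\begin{theorem}\label{thm-criterion}
Let $\cF_0\neq\emptyset$. The torsion integral is finite and $\cZ_\tau\sim\mathcal{T}\Lambda^{b^2_0}$ if and only if
$$
\dim\cJ_m(\Fs)<m\dim\cF\qquad\text{for all }m\geq1.
$$
\end{theorem}

When this holds, we say that the singularities are \emph{negligible}. We shall see in sec.~\ref{seifert} that finiteness of $\mathcal{T}$ alone does not imply it.

\section{Conical singularities}\label{conical}

In this section we show that for several large classes of manifolds a single value of $m$ suffices in Theorems \ref{thm-main} and \ref{thm-criterion}. We then compute the degree for all tori and for a Seifert manifold.

\subsection{A formula in twisted cohomology}

\begin{definition}
The pair $(\pi,G)$ is \emph{conical of degree} $p\geq2$ if, for each $\phi\in\cF$, the real analytic germ of the scheme $\cF$ at $\phi$ is isomorphic to the germ at the origin of a cone $Q\subset\ker\delta^1_\phi$ defined by homogeneous polynomials of degree $p$ (possibly none).
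\end{definition}

Assume this, and write $Q_j$ for the real jets of $Q$ modulo $t^j$, with $Q_0$ a point. Dilations bring the base point of any such jet close to the origin, where $Q$ is isomorphic to $\cF$. Hence $\dim Q_j\leq\dim\cJ_j$, with the convention $\dim\cJ_0=0$.

A flat jet of length $m$ based at $\phi$ corresponds to $t\,x(t)$, where $x$ is a polynomial with coefficients in $\ker\delta^1_\phi$, taken modulo $t^{m-1}$. The equations $q$ of the cone require $t^pq(x)\equiv0$ modulo $t^m$. For $m\leq p$ this is no condition. For $m\geq p$ it says that $x$ modulo $t^{m-p}$ lies in $Q_{m-p}$, and leaves $p-1$ coefficients free. This is the usual recursion for the jets of a cone, cf.~\cite{EM,budur}.

For a semialgebraic set $\cB\subset\cF$, put $\cB^z=\{\phi\in\cB:z_\phi=z\}$. Maxima over $z$ will run over the non-empty $\cB^z$. Adding the dimensions of base and fibres, we get
\begin{align}
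\frac{\dim\cJ_m(\cB)}{m}&=\max_z\Bigl(z-\frac{z-\dim\cB^z}{m}\Bigr)&&(m\leq p),\label{short}\\
\dim\cJ_m(\cB)&\leq\dim\cJ_p(\cB)+\dim\cJ_{m-p}&&(m\geq p).\label{long}
\end{align}
The right side of \eqref{short} is non-decreasing in $m$, because $\dim\cB^z\leq z$. With $\cB=\cF$, induction on $m$ now gives $(\dim\cJ_m)/m\leq(\dim\cJ_p)/p$ for all $m$.

Suppose moreover that $\dim\cJ_p(\Fs)<p\dim\cF$. Then $\dim\cJ_p=p\dim\cF$, so $\dim\cJ_m\leq m\dim\cF$ for all $m$. Equations \eqref{short} and \eqref{long} with $\cB=\Fs$ then give the strict inequality of Theorem \ref{thm-criterion} for every $m$. In summary:

\begin{theorem}\label{thm-conical}
If $(\pi,G)$ is conical of degree $p$, then
$$
\Omega(\Gamma,G)=\max_{\phi\in\cF}\Bigl(b^2_\phi-\frac{z_\phi-\dim\cF^{z_\phi}}{p}\Bigr)=D\bigl(\chi(\Gamma)-1\bigr)+\max_z\frac{(p-1)z+\dim\cF^z}{p}.
$$
If $\cF_0\neq\emptyset$, the singularities are negligible if and only if $(p-1)z+\dim\Fs^z<p\dim\cF$ whenever $\Fs^z\neq\emptyset$.
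\end{theorem}

The hypothesis can be checked when $\pi=\pi_1(M)$ for a closed manifold $M$, using the following result of Goldman and Millson \cite[sec.~3 and Thm 6.8]{GM}. The forms on $M$ with values in the flat adjoint bundle of $\phi$ make up a differential graded Lie algebra, augmented by evaluation at a point. Suppose it is quasi-isomorphic to a finite-dimensional one $\mathfrak{L}$, with $\mathfrak{L}^0$ the Lie algebra of the stabilizer of $\phi$. Then the germ of $\cF$ at $\phi$ is that of
\[
\{x\in\mathfrak{L}^1:dx+\tfrac12[x,x]=0\}\times\alg/\mathfrak{L}^0.
\]
For every $G$, this yields the following cases.

\begin{itemize}
\item \emph{K\"ahler manifolds, $p=2$.} One may take for $\mathfrak{L}$ the cohomology, with $d=0$. This is the main theorem of \cite{GM}.

\item \emph{Flat manifolds, $p=2$.} By Bochner's formula the harmonic forms are parallel. They are therefore closed under the bracket and provide a model with $d=0$.

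\item \emph{Sasakian manifolds, $p=3$ in dimension three and $p=2$ in higher dimensions.} Kasuya \cite[secs.~4 and 5]{kasuya} constructs the model $H_B^*\oplus H_B^*\,\eta$, where $H_B^*$ is the twisted basic cohomology and $\eta$ the contact form. He works with complex flat bundles. For the complexified adjoint bundle of $\phi$, which is unitary, his operator $D^c$ is a real derivation of the bracket, so his quasi-isomorphisms restrict to the real Lie algebras. For $x=\alpha+\beta\eta$ the equations are
\[
\beta\,d\eta+\tfrac12[\alpha,\alpha]=0,\qquad[\alpha,\beta]=0.
\]
Multiplication by $d\eta$ is injective on $H^0_B$, so the first equation expresses $\beta$ quadratically in $\alpha$. In dimension at least five it implies the second \cite{kasuya}, and only quadratic equations on $\alpha$ remain. In dimension three, multiplication by $d\eta$ maps $H^0_B$ onto $H^2_B$, and only the cubic equations $[\alpha,\beta(\alpha)]=0$ remain.
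\end{itemize}

The last case includes all closed oriented Seifert 3-manifolds with oriented base and non-zero Euler number \cite{BG}.

\subsection{Tori in all dimensions}

The two-torus with $G=\SU(2)$ is treated in \cite{BS}. In general, Abelian flat connections compete with the trivial one. For $\SU(N)$ this competition is familiar from the powercounting of constant modes in lattice gauge theory \cite{coste}, and the same threshold governs the convergence of Yang-Mills matrix integrals \cite{austing}.

\begin{theorem}\label{thm-tori}
Let $\pi=\mathbb{Z}^n$ with $n\geq2$, and let $\alg$ be simple of rank $\ell$. Then
$$
\Omega(\Gamma,G)=D\bigl(\chi(\Gamma)-1\bigr)+\max\Bigl\{D+(n-1)\ell,\ \frac{nD}{2}\Bigr\}.
$$
The singularities are negligible exactly when $n=2$, or when $n=3$ and $\alg=\mathfrak{su}(2)$.
\end{theorem}

To prove this we apply Theorem \ref{thm-conical} with $p=2$, viewing $\cF$ as the set of commuting $n$-tuples in $G^n$. Let $\mathfrak{z}$ be the Lie algebra of the stabilizer of $\phi$. Denote by $\ell_0$ the dimension of its centre, and by $D_1$ and $\ell_1$ the dimension and rank of $[\mathfrak{z},\mathfrak{z}]$. Non-trivial unitary characters of $\mathbb{Z}^n$ have no cohomology, so $z_\phi=D-\dim\mathfrak{z}+n\dim\mathfrak{z}$.

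The stabilizer contains the image of $\phi$, so its fixed vectors in $\alg$ lie in the centre of $\mathfrak{z}$. By the slice theorem, the tuples of the same orbit type as $\phi$ form a set of dimension at most $D-\dim\mathfrak{z}+n\ell_0$. There are finitely many orbit types, and each contributes to $\frac12\dim\cJ_2$ at most
\begin{equation}\label{torusbound}
D+(n-1)\ell_0+\Bigl(\frac n2-1\Bigr)D_1.
\end{equation}

We have $\ell_0\leq\ell-\ell_1$, and also $D_1\leq\ell_1D/\ell$. To see the latter, recall that a complex simple Lie algebra with Coxeter number $h$ has dimension $h+1$ times its rank, and that the largest non-vanishing power of $\ad e$, for $e$ nilpotent, is $2h-2$ \cite{kostant}. The Coxeter number of a simple subalgebra is therefore at most that of the whole algebra, which gives the inequality.

Thus \eqref{torusbound} is bounded by an affine function of $\ell_1\in[0,\ell]$, whose values at the endpoints are $D+(n-1)\ell$ and $nD/2$. The first value is attained by the tuples for which $\mathfrak{z}$ is a Cartan subalgebra. These are non-singular, and $\dim\cF=D+(n-1)\ell$. The second is attained by the trivial connection, which is singular. This proves the formula.

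If the first value is the larger, then \eqref{torusbound} is strictly below it unless $\mathfrak{z}$ is a Cartan subalgebra. So the singularities are negligible exactly when $(n-2)D<2(n-1)\ell$. As $D/\ell=3$ for $\mathfrak{su}(2)$ and $D/\ell\geq4$ otherwise, this gives the stated cases and completes the proof.

For example, the standard foam of the three-torus has $E=F=3$. With $G=\SU(4)$ its degree is $45/2$, whereas $b^2_0=21$.

\subsection{A Ponzano-Regge amplitude of fractional degree}\label{seifert}

Let $G=\SU(2)$, and let $M$ be the Seifert manifold over the sphere with group
\[
\pi=\langle a,b,c\mid a^3=b^3=c^3,\ abc=\unit\rangle.
\]
Its Euler number is $\pm1$, so $p=3$. The element $h=a^3$ is central, and the abelianization has order $27$. The flat connections are of three kinds.

\begin{itemize}
\item \emph{Central connections.} These are isolated, with $z_\phi=0$.

\item \emph{Other Abelian connections.} These form finitely many 2-spheres. Here $\alg=\R\oplus\mathbb{C}$, and cocycles have no component along $\R$. Since $a$ and $b$ generate $\pi$, we get $z_\phi\leq4$. Equality holds when $a,b,c$ are sent to one element of order three, for then any values of a $\mathbb{C}$-valued cocycle on $a$ and $b$ satisfy the relations.

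\item \emph{Non-Abelian connections.} These exist: take three elements of trace $1$ with product $\unit$. For any non-Abelian $\phi$ we have $\phi(h)=\pm\unit$, and cocycles vanish on $h$. The value of a cocycle on each of $a,b,c$ then lies in the plane orthogonal to the corresponding axis. As the axes are distinct, the relation $abc=\unit$ imposes three independent conditions, and $z_\phi=3$. These connections form finitely many three-dimensional orbits, which make up $\cF_0$.
\end{itemize}

The last maximum in Theorem \ref{thm-conical} is therefore $(2\cdot4+2)/3=10/3$. If $\Gamma$ is dual to a triangulation of $M$ with $V$ vertices, then $\chi(\Gamma)=V$, and
\begin{equation}
\Omega=3V+\tfrac13,\qquad b^2_0=3V.
\end{equation}
Since $\cF_0$ is compact, $\mathcal{T}$ is finite. Integrability of the torsion thus does not imply the other assumption of \cite{BS}, that the singularities do not contribute.

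\section{The range of the divergence degree}\label{range}

In this section we determine which exponents occur. We first show that the degree cannot be negative, and then that there is no other constraint.

\subsection{A lower bound from spherical bubbles}

Let $b_{\rm sph}(\Gamma)=b_2(\Gamma)-b_2(\pi)$, where $b_2$ is the ordinary second Betti number. By Hopf's theorem this is the rank of the image of $\pi_2(\Gamma)$ in $H_2(\Gamma)$, that is, the number of independent bubbles represented by spheres.

\begin{theorem}\label{thm-lower}
For every foam, $\dim\Hom(\pi,G)\geq D\bigl(b_1(\pi)-b_2(\pi)\bigr)$, and
$$
\Omega(\Gamma,G)\geq D\,b_{\rm sph}(\Gamma)\geq0.
$$
\end{theorem}

The bound on $\Omega$ is an equality for simply connected foams \cite{BS-cell}. For complex groups the dimension bound would come from Krull's theorem, which fails for real points. In its place we use the Borsuk-Ulam argument for elementary Abelian 2-groups, which we take from equivariant topology (see e.g.\ \cite{MMS}). Other topological existence results for representations, valid when $b_2(\Gamma)\leq1$, are given in \cite{froyshov}.

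We begin by discarding $b_{\rm sph}$ faces. Let $\mathbb{F}$ be the free group on the edges and $R$ the normal closure of the relators. The relators generate the Abelian group $R/[\mathbb{F},R]$, which by Hopf's formula has rank
\[
F'=E-b_1(\pi)+b_2(\pi)=F-b_{\rm sph}.
\]
Select $F'$ relators which generate a subgroup of finite index $n$ in it. The $n$-th power of any relator is then a word in the selected relators times a product of commutators of elements of $\mathbb{F}$ with elements of $R$.

Let $A$ be within $\epsilon$ of the trivial connection and satisfy the selected relations, and put $M=\max_f|H_f(A)|$. We have $|[g,g']|\leq C|g||g'|$ in $G$, and $|g^n|=n|g|$ near the unit. Hence $nM\leq C\epsilon M$, and $M=0$ if $\epsilon$ is small. In exponential coordinates, $\cF$ therefore coincides near the trivial connection with the zero set $X$ of an analytic map
\[
\Phi:U\longrightarrow W=\alg^{F'},
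\]
where $U\subset\alg^E$ is a small ball for the Killing form. By the Baker-Campbell-Hausdorff formula, $\Phi$ commutes with all automorphisms of $\alg$.

Next we choose a group of automorphisms. Let $T$ be a maximal torus of $\Ad G$, and $\theta$ the Chevalley involution of $\alg$, which acts as $-1$ on the Lie algebra of $T$. Together with the elements of order two in $T$, it generates an elementary Abelian 2-group $\Theta$. Each root is conjugate to a simple root, so it is not divisible by two in the root lattice, and it is non-trivial on some element of order two of $T$. The vectors fixed by these elements thus lie in the Lie algebra of $T$, where $\theta$ fixes only zero. Hence $W$ is a sum of $w=DF'$ non-trivial real characters of $\Theta$.

We use cohomology with coefficients in $\mathbb{Z}/2$. The ring $H^*_\Theta(U)=H^*(B\Theta)$ is a polynomial ring. The top Stiefel-Whitney class of $W$ is a product of $w$ non-zero linear forms in it, so it is non-zero. It restricts to zero on $U\setminus X$, because $\Phi$ provides a nowhere vanishing section there. Consequently $H^w_\Theta(U,U\setminus X)\neq0$.

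If the analytic set $X$ had codimension greater than $w$, general position would give $H^j(U,U\setminus X)=0$ for $j\leq w$. The spectral sequence of the Borel construction would then give $H^w_\Theta(U,U\setminus X)=0$, a contradiction. So $\dim\cF\geq D(E-F')$, which is the first claim. The term $m=1$ of Theorem \ref{thm-main} gives $\Omega\geq D(F-F')$, which is the second.

\subsection{All exponents occur}

\begin{theorem}\label{thm-all}
Let $\alg$ be simple. A pair $(\Omega,\nu)$ consists of the divergence degree and logarithmic order of some foam if and only if $\Omega\in\mathbb{Q}_{\geq0}$ and $\nu\in\mathbb{Z}_{\geq0}$. Every rational degree in $(0,D)$ is obtained with a single face.
\end{theorem}

Necessity follows from Theorems \ref{thm-main} and \ref{thm-lower}. For the converse we construct a word which is very often close to the unit, and multiply independent copies of it.

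Let $r(g)=\|\Ad_g-1\|$, in the Hilbert-Schmidt norm. This is comparable to the distance from $g$ to the centre. Let $\xi_\rho$ be the highest weight of $\rho$ plus half the sum of the positive roots. We prove in the Appendix that there is $s\in(0,1]$, depending only on $G$, such that
\begin{align}
\int_Gr\bigl([u,xyx^{-1}]\bigr)^{-s}dx&\leq C\,r(u)^{-s}\,r(y)^{-s},\label{commutator}\\
|\chi_\rho(g)|&\leq C\,(\dim\rho)\,\bigl(|\xi_\rho|\,r(g)\bigr)^{-s},\label{character}
\end{align}
for all non-central $u,y,g$ and all irreducible $\rho$.

Fix an integer $k>D/s$. Define words in the letters $y,x_1,\dots,x_{k-1}$ by
\[
u_1=y,\qquad u_{j+1}=[u_j,\,x_jyx_j^{-1}].
\]
When the letters are Haar distributed, the law of $u_k$ is invariant under conjugation. By Schur's lemma the mean of $\rho(u_k)$ is a scalar $A_\rho$, equal to the mean of $\chi_\rho(u_k)/\dim\rho$.

Integrating successively over $x_{k-1},\dots,x_1$ with \eqref{commutator}, we find that the mean of $r(u_k)^{-s}$ at fixed $y$ is at most $Cr(y)^{-ks}$. Combined with \eqref{character} and the trivial bound $|\chi_\rho|\leq\dim\rho$, this gives
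\begin{equation}\label{fourier}
|A_\rho|\leq\int_G\min\bigl\{1,\ C|\xi_\rho|^{-s}r(y)^{-ks}\bigr\}\,dy\leq C|\xi_\rho|^{-D/k}.
\end{equation}
The last step uses $\vol\{r\leq\epsilon\}\leq C\epsilon^D$ and $ks>D$.

For $n\geq1$, let $\Gamma_{k,n}$ be the foam with $2nk$ edges and one face, whose relator is the product of $n$ copies of $u_k$ and $n$ copies of $u_k^{-1}$, all in disjoint sets of letters. Expanding the heat kernel,
\begin{equation}\label{sum}
\cZ_\tau(\Gamma_{k,n},G)=\sum_\rho(\dim\rho)^2\,|A_\rho|^{2n}\,e^{-\tau C(\rho)}.
\end{equation}
The $\xi_\rho$ lie in a lattice of rank $\ell$, the rank of $G$. Moreover $(\dim\rho)^2\leq C|\xi_\rho|^{D-\ell}$ by Weyl's dimension formula, and $C(\rho)$ differs from $|\xi_\rho|^2$ by a constant. By \eqref{fourier}, the sum is $O(\Lambda^{D(1-2n/k)})$ if $2n<k$, and $O(\ln\Lambda)$ if $2n=k$.

For a lower bound, note that $|u_k|\leq C|y|^k$. Restrict each of the $2n$ letters $y$ to the ball of radius $\Lambda^{-1/k}$. This region has volume at least $c\Lambda^{-2nD/k}$. On it the holonomy is within $C/\Lambda$ of the unit, so that $K_\tau\geq c\Lambda^D$. Therefore
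\begin{equation}\label{exponent}
(\Omega,\nu)=\bigl(D(1-2n/k),\,0\bigr)\qquad\text{for }2n<k.
\end{equation}
Since $k$ can be replaced by any of its multiples, this gives every rational degree in $(0,D)$.

Now let $k=2n$, and note that $k>D\geq3$. If \eqref{sum} were bounded, the series $\sum_\rho(\dim\rho)^2|A_\rho|^k$ would converge. For any finite set $P$ of representations, H\"older's inequality gives
\[
\cZ_\tau(\Gamma_{k,1},G)\leq\sum_{\rho\in P}(\dim\rho)^2+\Bigl(\sum_{\rho\notin P}(\dim\rho)^2|A_\rho|^k\Bigr)^{2/k}K_\tau(\unit)^{1-2/k}.
\]
Enlarging $P$, we would find $\cZ_\tau(\Gamma_{k,1},G)=o(\Lambda^{D(1-2/k)})$, contrary to \eqref{exponent}. So $\cZ_\tau(\Gamma_{k,k/2},G)$ is unbounded and $O(\ln\Lambda)$. By Theorem \ref{thm-main} its exponents are $(0,1)$.

Joining two foams at their vertex multiplies their amplitudes and hence adds their exponents. Starting from the circle, whose exponents are $(0,0)$, we obtain all the required pairs. This proves Theorem \ref{thm-all}.

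If the maximum in Theorem \ref{thm-main} is attained at $m$, then $m\Omega$ is an integer. Jets of unbounded length are therefore needed, even for foams with one face.

\section{Conclusion}\label{conclusion}

The divergence degree of any foam is determined by its Euler characteristic and by the flat jets of its fundamental group. The twisted Betti number of \cite{BS} is the contribution of jets of length one. It gives the full answer, with the torsion integral as dominant part, exactly when the singular connections carry fewer jets of each length than the non-singular ones. In general the degree can be any non-negative rational number, accompanied by any integer power of the logarithm.

When the singularities are not negligible, we have described $\nu$ and $\cZ'$ only through a resolution. It would be useful to express them in terms of the foam, and in particular to find what replaces the Reidemeister torsion. It also remains to be seen how long the jets must be for hyperbolic 3-manifolds, which sec.~\ref{conical} does not cover.

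\appendix
\section*{Appendix: Two estimates on compact simple groups}

Both estimates use a standard fact. If $\mathcal{V}$ is a finite-dimensional space of real analytic functions on $G$, then for all sufficiently small $s>0$,
\begin{equation}\label{remez}
\int_G|f|^{-s}\leq C\,\|f\|_\infty^{-s}\qquad(0\neq f\in\mathcal{V}).
\end{equation}
Indeed, given $f$ in the unit sphere of $\mathcal{V}$ and $g\in G$, some derivative of $f$ at $g$ along a coordinate direction, of order $q\geq0$, is non-zero. It stays bounded below for nearby $f$ and $g$. If $q=0$, small values of $|f|$ do not occur there. Otherwise, the one-dimensional sublevel estimate \cite{CCW} bounds the local volume of $\{|f|\leq\epsilon\}$ by $C\epsilon^{1/q}$. Compactness then gives \eqref{remez}. Vector-valued functions are handled by taking their largest component.

\subsection*{The commutator estimate}

Put $P=(\Ad_u-1)/r(u)$ and $Q=(\Ad_y-1)/r(y)$. Since the adjoint action is orthogonal,
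\[
r\bigl([u,xyx^{-1}]\bigr)=r(u)\,r(y)\,\|PQ_x-Q_xP\|,\qquad Q_x=\Ad_xQ\Ad_x^{-1}.
\]
As functions of $x$, the entries of $PQ_x-Q_xP$ lie in a fixed finite-dimensional space. By \eqref{remez}, it suffices to bound $\max_x\|PQ_x-Q_xP\|$ below, uniformly in $u$ and $y$.

The closure of the set of possible $P$ and $Q$ is compact, and is obtained by adding the operators $\ad X$ of norm one. Suppose the maximum vanished for some pair in this closure. After exponentiating if necessary, we would have two non-trivial elements of $\Ad G$, one commuting with all conjugates of the other. These conjugates generate a dense subgroup, since $\alg$ is simple, and $\Ad G$ has trivial centre. This is a contradiction, and \eqref{commutator} follows by compactness.

\subsection*{The character estimate}

Much finer character bounds are known in large rank \cite{AGKL}. What we need is a bound in fixed rank which depends only on the product $|\xi_\rho|\,r(g)$.

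We may take $g=e^X$ in a maximal torus, and we regard weights as real linear forms. Choose a root $\alpha$ with $|1-e^{i\alpha(X)}|\geq c\,r(g)$, and let $h_\alpha$ be its coroot. Under the torus and the corresponding $\mathfrak{su}(2)$, the representation splits into $\alpha$-strings. A string of length $q$ contributes to $\chi_\rho(g)$ a geometric sum of modulus at most
\[
\min\{q,\ C/r(g)\}\leq C\,q^{1-s}r(g)^{-s}.
\]
Each weight $\gamma$ of this string satisfies $1+|\gamma(h_\alpha)|\leq q$. Summing over the strings,
\begin{equation}\label{strings}
\frac{|\chi_\rho(g)|}{\dim\rho}\leq C\,r(g)^{-s}\ \mathbb{E}\bigl(1+|\gamma(h_\alpha)|\bigr)^{-s},
\end{equation}
where $\gamma$ is a random weight of $\rho$, drawn according to multiplicity.

Kirillov's character formula \cite{kirillov} states that, for $X'$ in the Lie algebra of the torus,
\[
\frac{\chi_\rho(e^{X'})}{\dim\rho}\prod_{\beta>0}\frac{\sin(\beta(X')/2)}{\beta(X')/2}=\int_Ge^{i\xi_\rho(\Ad_xX')}\,dx.
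\]
On the line $X'\in\R h_\alpha$ this is an identity of characteristic functions. It says that $\xi_\rho(\Ad_xh_\alpha)$, for Haar distributed $x$, has the law of $\gamma(h_\alpha)$ plus an independent variable which is bounded uniformly in $\rho$. The expectation in \eqref{strings} is therefore at most $C\int_G|\xi_\rho(\Ad_xh_\alpha)|^{-s}dx$. The orbit of $h_\alpha$ spans $\alg$, so $\max_x|\xi_\rho(\Ad_xh_\alpha)|\geq c|\xi_\rho|$. Applying \eqref{remez} once more proves \eqref{character}.

\begin{thebibliography}{99}

\bibitem{witten} E.~Witten, ``On quantum gauge theories in two dimensions,'' Commun. Math. Phys. 141 (1991) 153.

\bibitem{PR} G.~Ponzano and T.~Regge, ``Semiclassical limit of Racah coefficients,'' in \emph{Spectroscopic and group theoretical methods in physics}, North-Holland, 1968.

\bibitem{ooguri} H.~Ooguri, ``Topological lattice models in four dimensions,'' Mod. Phys. Lett. A7 (1992) 2799.

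\bibitem{boulatov} D.~V.~Boulatov, ``A model of three-dimensional lattice gravity,'' Mod. Phys. Lett. A7 (1992) 1629.

\bibitem{perez} A.~Perez and C.~Rovelli, ``A spin foam model without bubble divergences,'' Nucl. Phys. B599 (2001) 255.

\bibitem{FL} L.~Freidel and D.~Louapre, ``Diffeomorphisms and spin foam models,'' Nucl. Phys. B662 (2003) 279.

\bibitem{barrett} J.~W.~Barrett and I.~Naish-Guzman, ``The Ponzano-Regge model,'' Class. Quant. Grav. 26 (2009) 155014.

\bibitem{BS} V.~Bonzom and M.~Smerlak, ``Bubble divergences from twisted cohomology,'' arXiv:1008.1476.

\bibitem{forman} R.~Forman, ``Small volume limits of 2-d Yang-Mills,'' Commun. Math. Phys. 151 (1993) 39.

\bibitem{sengupta} A.~Sengupta, ``The volume measure for flat connections as limit of the Yang-Mills measure,'' J. Geom. Phys. 47 (2003) 398.

\bibitem{BS-sorting} V.~Bonzom and M.~Smerlak, ``Bubble divergences: sorting out topology from cell structure,'' arXiv:1103.3961.

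\bibitem{BS-cellular} V.~Bonzom and M.~Smerlak, ``Gauge symmetries in spinfoam gravity: the case for `cellular quantization','' arXiv:1201.4996.

\bibitem{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko, \emph{Singularities of differentiable maps}, vol.~II, Birkh\"auser, 1988.

\bibitem{watanabe} S.~Watanabe, \emph{Algebraic geometry and statistical learning theory}, Cambridge University Press, 2009.

\bibitem{mustata} M.~Musta\c{t}\u{a}, ``Singularities of pairs via jet schemes,'' J. Amer. Math. Soc. 15 (2002) 599.

\bibitem{ELM} L.~Ein, R.~Lazarsfeld and M.~Musta\c{t}\u{a}, ``Contact loci in arc spaces,'' Compos. Math. 140 (2004) 1229.

\bibitem{jaudon} T.~Jaudon, ``Real log canonical thresholds and real log canonical thresholds with signs,'' arXiv:2611.17004.

\bibitem{budur} N.~Budur, ``Rational singularities, quiver moment maps, and representations of surface groups,'' arXiv:1809.05180.

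\bibitem{GH} I.~Glazer and Y.~I.~Hendel, ``On singularity properties of word maps and applications to probabilistic Waring type problems,'' arXiv:1912.12556.

\bibitem{AGL} N.~Avni, I.~Glazer and M.~Larsen, ``Fourier and small ball estimates for word maps on unitary groups,'' arXiv:2402.11108.

\bibitem{AGKL} N.~Avni, I.~Glazer, P.~Keevash and N.~Lifshitz, ``Character estimates in compact Lie groups and $L^q$-mixing of word measures,'' arXiv:2612.09211.

\bibitem{kollar} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.

\bibitem{DL} J.~Denef and F.~Loeser, ``Germs of arcs on singular algebraic varieties and motivic integration,'' Invent. Math. 135 (1999) 201.

\bibitem{EM} L.~Ein and M.~Musta\c{t}\u{a}, ``The log canonical threshold of homogeneous affine hypersurfaces,'' arXiv:math/0105113.

\bibitem{GM} W.~M.~Goldman and J.~J.~Millson, ``The deformation theory of representations of fundamental groups of compact K\"ahler manifolds,'' Publ. Math. IH\'ES 67 (1988) 43.

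\bibitem{kasuya} H.~Kasuya, ``Almost-formality and deformations of representations of the fundamental groups of Sasakian manifolds,'' arXiv:2007.14544.

\bibitem{BG} C.~P.~Boyer and K.~Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem{coste} A.~Coste, A.~Gonz\'alez-Arroyo, J.~Jurkiewicz and C.~P.~Korthals Altes, ``Zero-momentum contribution to Wilson loops in periodic boxes,'' Nucl. Phys. B262 (1985) 67.

\bibitem{austing} P.~Austing and J.~F.~Wheater, ``Convergent Yang-Mills matrix theories,'' JHEP 04 (2001) 019.

\bibitem{kostant} B.~Kostant, ``The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group,'' Amer. J. Math. 81 (1959) 973.

\bibitem{BS-cell} V.~Bonzom and M.~Smerlak, ``Bubble divergences from cellular cohomology,'' arXiv:1004.5196.

\bibitem{MMS} W.~Marzantowicz, D.~de Mattos and E.~L.~dos Santos, ``Bourgin-Yang versions of the Borsuk-Ulam theorem for $p$-toral groups,'' J. Fixed Point Theory Appl. 19 (2017) 1427.

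\bibitem{froyshov} K.~A.~Fr{\o}yshov, ``On the existence of representations of finitely presented groups in compact Lie groups,'' arXiv:1304.0936.

\bibitem{CCW} A.~Carbery, M.~Christ and J.~Wright, ``Multidimensional van der Corput and sublevel set estimates,'' J. Amer. Math. Soc. 12 (1999) 981.

\bibitem{kirillov} A.~A.~Kirillov, \emph{Lectures on the orbit method}, American Mathematical Society, 2004.

\end{thebibliography}

\end{document}
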